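\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oM}{\bar{M}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\md}{md}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Mean curvature flow of weakly spacelike graphs over complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\Sigma_1^m$ and $\Sigma_2^n$ be complete Riemannian manifolds with sectional curvatures $K_1\geq K_2$, and let $f:\Sigma_1\to\Sigma_2$ be a $1$-Lipschitz map whose graph in $(\Sigma_1\times\Sigma_2,g_1-g_2)$ contains no complete null geodesic. If $Ricci_1\geq0$, we show that a smooth spacelike mean curvature flow starts from this graph and exists for all time. Thus the existence theorem of Li and Salavessa needs neither compactness, nor bounded geometry, nor smooth or spacelike initial data. If only $Ricci_1\geq-(m-1)k^2$, the flow exists up to the time $\D(f)/(2(m-1)k)$, where $\D(f)$ is the least amount by which $f$ shortens a line. This time is optimal in every dimension and codimension. For closed $\Sigma_1$ with $Ricci_1\geq 0$, the whole flow converges exactly when $f$ is homotopic to a totally geodesic map.
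\end{abstract}

\section{Introduction}

A family $F_t$ of spacelike immersions into a pseudo-Riemannian manifold $(\oM,\bar g)$ is a mean curvature flow if its velocity is the mean curvature vector $H$.

For compact hypersurfaces the theory goes back to Ecker and Huisken \cite{eh}. In higher codimension, Li and Salavessa \cite{ls} treated smooth spacelike graphs in a product $\Sigma_1\times\Sigma_2$. They assume that $\Sigma_1$ is closed, that $Ricci_1\geq0$ and $K_1\geq K_2$, and that the curvature of $\Sigma_2$ is bounded with all its derivatives. They prove that the flow exists for all time, that it subconverges if $\Sigma_2$ is compact, and that it converges to a slice if $Ricci_1>0$. Compact submanifolds of other ambient spaces are studied in \cite{gk}.

A noncompact graph may become asymptotically null, and less is known about its flow. Ecker \cite{e} proved long-time existence for smooth entire spacelike graphs in Minkowski space, and Lambert and Lotay \cite{ll} did so in the flat spaces $\R^{m,n}$. The results of \cite{gv,k,tam} in curved spaces concern hypersurfaces and require uniform control at infinity. Here we show that the two curvature inequalities of \cite{ls} suffice over any complete base, and we find the optimal existence time when the Ricci curvature is allowed to be negative.

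Let $(\Sigma_1,g_1)$ and $(\Sigma_2,g_2)$ be complete and connected, of dimensions $m\geq2$ and $n\geq1$, and give $\oM=\Sigma_1\times\Sigma_2$ the metric $\bar g=g_1-g_2$. By $K_1\geq K_2$ we mean that the sectional curvatures satisfy $K_1\geq\kappa\geq K_2$ for some constant $\kappa$. Upper bounds on $K_2$ are void if $n=1$. Let $\lambda_1\geq\dots\geq\lambda_m\geq0$ be the singular values of the differential of a map $f:\Sigma_1\to\Sigma_2$. The graph of $f$ is spacelike if $\lambda_1<1$, and its induced metric is then $g=g_1-f^*g_2$. Up to reparametrization, the mean curvature flow of spacelike graphs is the system
\begin{equation}\label{flow}
\partial_tf_t=\tr_g\Hess f_t ,
\end{equation}
where the Hessian is taken with respect to $g_1$ and $g_2$. A {\em flow of $f$ on $[0,T)$} is a family $f_t$ with $f_0=f$, continuous in $t$ for the uniform distance, which is a smooth spacelike solution of (\ref{flow}) for $t>0$.

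We allow $f$ to be merely $1$-Lipschitz. A {\em null line} of $f$ is a unit speed geodesic $\gamma:\R\to\Sigma_1$ such that $f\circ\gamma$ is also a unit speed geodesic. A smooth spacelike graph has none. Let $\tilde f:\tilde\Sigma_1\to\tilde\Sigma_2$ be a lift to the universal covers. For a line $\gamma$ in $\tilde\Sigma_1$, that is, an isometric embedding of $\R$, we define the {\em defects}
$$
\D(f,\gamma)=\lim_{R\to\infty}\Big(2R-d_2\big(\tilde f(\gamma(-R)),\tilde f(\gamma(R))\big)\Big),\qquad \D(f)=\inf_\gamma\D(f,\gamma).
$$
The limit is monotone and lies in $[0,\infty]$, and $\D(f)=\infty$ if there are no lines. Our main result is as follows.

\begin{theorem}\label{main}
Let $\Sigma_1$ and $\Sigma_2$ be complete, with $K_1\geq K_2$ and $Ricci_1\geq-(m-1)k^2$ for a constant $k\geq0$. Let $f:\Sigma_1\to\Sigma_2$ be a $1$-Lipschitz map without null lines, and put
$$
T=\infty\quad\mbox{if }k=0,\qquad\qquad T=\frac{\D(f)}{2(m-1)k}\quad\mbox{if }k>0 .
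$$
$(1)$ There is a flow $f_t$ of $f$ on $[0,T)$. On each compact set it satisfies $1-\lambda_1\geq ct$ for small $t$, with $c>0$. If $f$ is smooth and spacelike, the flow is smooth up to $t=0$.\\[2mm]
$(2)$ Let $k=0$ and let $\Sigma_1$ be closed. If $f$ is homotopic to a totally geodesic map, which is always so when $\Sigma_2$ is compact, then $f_t$ converges smoothly as $t\to\infty$ to a totally geodesic map with spacelike graph. Otherwise $f_t(\Sigma_1)$ leaves every compact set. If $Ricci_1>0$ at one point, $f_t$ converges to a constant map.\\[2mm]
$(3)$ If $k=0$, $K_2\leq0$ and $\tilde f$ takes values in a ball of radius $R$, then $\lambda_1^2\leq R^2/(2t)$ on all of $\Sigma_1$.
\end{theorem}

The case $k=0$ contains \cite[Theorem 1.1]{ls}. For $m\geq 2$ it also contains the existence theorem for entire graphs in \cite{ll}, where smoothness at $t=0$ was obtained for bounded $H$. If $\Sigma_1$ is closed, or if $f$ has Lipschitz constant less than one, then $\D(f)=\infty$, so $T=\infty$ for every $k$.

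Null lines cannot be admitted in general. If $\Sigma_1$ is closed and $K_2\leq0$, a map with a null line has no flow, because $\tilde f_t$ would have Lipschitz constant less than one and lie at bounded distance from $\tilde f$. The rate in (1) is that of the solution $\sqrt{|x|^2+2mt}$ in Minkowski space. We make no uniqueness claim, and for noncompact graphs uniqueness already fails in flat space \cite{ll}.

The next theorem shows that the value of $T$ is optimal. In particular, over a noncompact base, long-time existence is false under the sole condition $K_1\geq K_2$.

\begin{theorem}\label{sharp}
Let $m\geq2$, $n\geq1$ and $k,D>0$. There are complete manifolds $\Sigma_1^m$, $\Sigma_2^n$ of constant curvature $-k^2$ and a smooth map $f$ with spacelike graph and $\D(f)=D$, which has no flow on $[0,T')$ for any $T'>D/(2(m-1)k)$.
\end{theorem}

With a little positive curvature, the condition on $f$ almost disappears.

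\begin{corollary}\label{cor}
Suppose that $K_1\geq K_2$, $Ricci_1\geq0$, and $Ricci_1>0$ at one point. Then the conclusions of Theorem \ref{main} hold, with $T=\infty$, for every $1$-Lipschitz map that is not a totally geodesic isometric immersion.
\end{corollary}

The main step is a local gradient estimate, Proposition \ref{grad}, which needs no bound on $H$ and no curvature bounds other than $K_1\geq\kappa\geq K_2$. It comes from doubling the variables, a method developed for scalar equations by Ishii and Lions \cite{il} and by Andrews and Clutterbuck \cite{ac}. We minimize a difference quotient over one of the two points, and show that the minimum is a supersolution in the other point, with enough room for a cutoff. The role of null lines is modelled on the work of Bartnik and Simon \cite{bs} on the stationary problem. The formula for $T$ may be compared with the existence time ${\rm Area}/4\pi$ of the Ricci flow on the plane \cite{gt}.

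Section 2 collects the evolution inequalities, and section 3 constructs barriers. The gradient estimate is proved in section 4, and section 5 relates its hypothesis to null lines. In section 6 we prove Theorem \ref{main} for $\kappa\leq0$. Section 7 treats $\kappa>0$ and proves Theorem \ref{sharp} and Corollary \ref{cor}.

\section{Spacelike graphs and evolution equations}

The statements are invariant under a common rescaling of $g_1$, $g_2$ and $t$. So we assume $\kappa\in\{-1,0,1\}$. We choose $\kappa\leq0$ whenever $K_2\leq0$, and we take $k=0$ if $\kappa\geq0$.

We identify a spacelike graph $M$ with $(\Sigma_1,g)$. Gradients, and norms and products of $1$-forms, refer to $g$. We write $e_i$ for an orthonormal frame of $M$, $B$ for its second fundamental form, and $\pi_1,\pi_2$ for the projections of $\oM$. For normal vectors, $\|V\|^2=-\bar g(V,V)$. Put
$$
s_i^2=\frac{\lambda_i^2}{1-\lambda_i^2},\qquad S=\sum_is_i^2=\tr_gf^*g_2=\tr_gg_1-m .
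$$
The normal spaces are negative definite, so
\begin{equation}\label{proj}
|V^\top|^2\geq\bar g(V,V)\quad\mbox{and}\quad \|V^\perp\|^2\geq-\bar g(V,V)\qquad\mbox{for all }V\in T\oM|_M .
\end{equation}
Since $B=(0,\Hess f)^\perp$, it follows that $|\Hess f|\leq\|B\|$, and that $|\partial_tf|\leq\|H\|$ along (\ref{flow}).

\begin{lemma}\label{alg}
At a point of $M$, let $u\in T\Sigma_1$ and $w\in T\Sigma_2$ be unit vectors. Let $\alpha=g_1(u,\pi_1\cdot)$ and $\beta=g_2(w,\pi_2\cdot)$, restricted to $TM$. Then $|\alpha|^2\leq(1-\lambda_1^2)^{-1}\leq1+S$, $|\beta|^2\leq S$, and
$$
|\alpha-L\beta|^2\geq1-L^2\quad(L\in\R),\qquad\quad|\alpha-\beta|\,|\alpha+\beta|\geq1 .
$$
\end{lemma}
\begin{proof}
The upper bounds follow from the definitions. The first lower bound is (\ref{proj}) for $V=(u,Lw)$. With $L=\tanh r$ it gives $2\leq e^r|\alpha-\beta|+e^{-r}|\alpha+\beta|$, and we minimize over $r$.
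\end{proof}

Along (\ref{flow}) we use the operator $\Box=\partial_t-\tr_g\Hess_{g_1}$. It is the heat operator of $M$ in the normal parametrization. For a function $\Phi$ on $\oM$, restricted to the graphs,
\begin{equation}\label{amb}
\Box\Phi=-\sum_i\Hess\Phi(e_i,e_i).
\end{equation}
Let $v_i$ be $g_1$-orthonormal eigenvectors of $f^*g_2$. Let $K_1^{ij}$ be the curvature of the plane spanned by $v_i,v_j$, and $K_2^{ij}$ that of its image, which is needed only when $\lambda_i\lambda_j\neq0$.

\begin{lemma}
Along (\ref{flow}),
\begin{align}
\Box S&\leq-2\|B\|^2-2\sum_is_i^2(1+s_i^2)\Big(Ricci_1(v_i,v_i)+\sum_{j\neq i}s_j^2(K_1^{ij}-K_2^{ij})\Big),\label{evS}\\
\Box\|H\|^2&\leq-\frac2m\|H\|^4-2\sum_i\bar R(e_i,H,e_i,H).\label{evH}
\end{align}
\end{lemma}
\begin{proof}
In the normal parametrization, $\phi=\pi_2\circ F$ solves the harmonic map heat flow for the evolving metric $g$. Moreover $S=|d\phi|^2$ and $\nabla d\phi=\pi_2B$. Taking $\pi_1e_i$ parallel to $v_i$, Bochner's formula reads
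$$
\Box S=-2|\pi_2B|^2-2\sum_is_i^2\big(Ricci_g+\tfrac12\partial_tg\big)(e_i,e_i)+2\sum_{i\neq j}s_i^2s_j^2K_2^{ij}.
$$
Here $|\pi_2B|\geq\|B\|$ and $\frac12\partial_tg=-\bar g(H,B)$. By the Gauss equation,
$$
\big(Ricci_g+\tfrac12\partial_tg\big)(e_i,e_i)\geq\sum_{j\neq i}\Big((1+s_i^2)(1+s_j^2)K_1^{ij}-s_i^2s_j^2K_2^{ij}\Big).
$$
This gives (\ref{evS}). Inequality (\ref{evH}) follows from the standard equation
$$\nabla_t^\perp H=\Delta^\perp H+\sum_{i,j}\bar g(H,B_{ij})B_{ij}+\sum_i(\bar R(H,e_i)e_i)^\perp$$
and from $\sum\bar g(H,B_{ij})^2\geq\|H\|^4/m$.
\end{proof}

\begin{lemma}\label{reg}
Let $U\subset\Sigma_1$ be open and relatively compact. Consider smooth solutions of (\ref{flow}) on $U\times[0,\tau]$ with a fixed bound on $S$ and with values in a fixed compact set. All their derivatives are uniformly bounded on compact subsets of $U\times(0,\tau]$. The bounds hold up to $t=0$ if the derivatives of the initial maps are uniformly bounded. They depend on the metrics only through local smooth bounds.
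\end{lemma}
\begin{proof}
The pointwise computation in the proof of \cite[Proposition 5.3]{ls} gives $\Box\|B\|^2\leq-\frac1n\|B\|^4+C$. For a cutoff function $\zeta$ on $U$, both $|\nabla\zeta|$ and $|\Box\zeta|$ are bounded. The maximum principle therefore bounds $t\zeta^2\|B\|^2$, and in the second case also $\zeta^2\|B\|^2$. So $\Hess f$ and $\partial_tf$ are locally bounded, and $df$ is H\"older continuous in space and time. Schauder estimates for each component of (\ref{flow}) give the rest.
\end{proof}

The system (\ref{flow}) is strictly parabolic. Hence on a closed manifold a smooth spacelike graph has a flow, which continues as long as $S$ stays bounded and the image stays in a compact set.

\section{Barriers}

In sections 3, 4 and 5 we assume that $\kappa\in\{0,-1\}$ and that $\Sigma_1,\Sigma_2$ are simply connected. In sections 3 and 4, $f_t$ is a {\em uniform flow} on $[0,\tau]$. This means that it is continuous, solves (\ref{flow}) for $t>0$, and has Lipschitz constant at most $\ell$ for some $\ell<1$. None of the estimates will depend on $\ell$.

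Let $\sn r=r$ if $\kappa=0$ and $\sn r=\sinh r$ if $\kappa=-1$. Put
$$
\cs=\sn',\qquad\ct=\frac{\cs}{\sn},\qquad\tn=\frac{\cs-1}{\sn},\qquad\md r=\int_0^r\sn,\qquad\mu=(m-1)k .
$$
Thus $\tn r$ is $0$ or $\tanh(r/2)$. Fix $x_0\in\Sigma_1$ and $q_0\in\Sigma_2$, and let $a=d_1(x_0,x)$ and $b=d_2(q_0,f_t(x))$. By (\ref{amb}) and Hessian comparison,
\begin{equation}\label{comp}
\Box\md a\geq-(m+S)\cs a,\qquad\Box\md b\leq-S\cs b,\qquad \Box b\leq-(S-|\nabla b|^2)\ct b ,
\end{equation}
the last where $b>0$. The tensor $g^{-1}-g_1^{-1}$ is nonnegative, with $g_1$-trace $S$ and radial component $|\nabla a|^2-1$. Applying Laplacian comparison to $g_1^{-1}$ and Hessian comparison to this difference, we also get
\begin{equation}\label{comp2}
\Box\frac{a^2}2\geq-m-\mu a-(|\nabla a|^2-1)-(S+1-|\nabla a|^2)\,a\ct a .
\end{equation}
At a cut point of $x_0$ we use Calabi's device. The inequalities then hold, up to an arbitrarily small error, for a smooth function touching $a$ from above, and this suffices below.

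The first barrier in the next proof is the curved version of the expanding quasi-spheres of \cite{e,ll}. The second one yields the constant in Theorem \ref{main}.

\begin{proposition}\label{cone}
For all $x,y\in\Sigma_1$ and $s,t\in[0,\tau]$,
\begin{align}
d_2(f_t(x),f_s(x))^2&\leq2\big(e^{m|t-s|}-1\big),\label{time}\\
d_2(f_t(x),f_s(y))&\leq\sqrt{d_1(x,y)^2+1+3m|t-s|}+\mu|t-s| .\label{drift}
\end{align}
\end{proposition}
\begin{proof}
We may assume $s=0$. Take any $x_0$ and let $q_0=f_0(x_0)$. Then $b\leq a$ at $t=0$, and $b\leq\ell a+C$ on $[0,\tau]$. So the functions below have the required sign initially and outside a compact set.

If $\kappa=0$, then $\Box(b^2-a^2-2mt)\leq0$ by (\ref{comp}). If $\kappa=-1$, then $\eta=\cosh b-e^{mt}\cosh a$ satisfies $\Box\eta\leq-S\eta$. In each case the function remains nonpositive, and evaluating at $x_0$ gives (\ref{time}).

Next let $\rho=\sqrt{a^2+1+3mt}$ and $W=\rho+\mu t-b$. At a first zero of $W$ we would have $\Box W\leq0$ and $\nabla b=\nabla\rho=(a/\rho)\nabla a$. Lemma \ref{alg} with $L=a/\rho$ gives $|\nabla a|^2-|\nabla b|^2-1\geq0$. Using $\rho\Box\rho=\Box(\rho^2/2)+|\nabla\rho|^2$, (\ref{comp2}) and $a\ct a\geq1$, we find
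$$
\rho\,\Box\rho\geq\frac m2-\mu a-(S-|\nabla b|^2)\,a\ct a .
$$
This also holds where $a=0$, by direct computation. Hence
$$
\Box W\geq\frac m{2\rho}+\Big(\ct b-\frac{a\ct a}\rho\Big)(S-|\nabla b|^2).
$$
If $\kappa=0$, then $\mu=0$ and $b=\rho$, so the first bracket vanishes. If $\kappa=-1$ it is positive, since $a\coth a\leq\sqrt{a^2+1}$. So $\Box W>0$, a contradiction.
\end{proof}

\section{The gradient estimate}

Fix a smooth function $\omega$ on $[0,\infty)$ which is positive on $[0,3]$ and satisfies $\omega(r)\geq-3/(2r)$, with equality for $r\geq4$. Define $\psi$ by
$$
\psi''=\omega\psi',\qquad\psi(0)=0,\qquad\psi'(0)=1 .
$$
Then $\psi'>0$, and $\psi,\psi',\omega$ are bounded.

\begin{lemma}\label{psi}
There is $\chi_0>0$ such that, for $a>0$ and $0<\chi\leq\chi_0$, the numbers $b=a-\chi\psi(a)$ and $L=1-\chi\psi'(a)$ satisfy $b\geq a/2$, $L\geq1/2$ and $L\tn a\leq\tn b$.
\end{lemma}
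\begin{proof}
Only the last inequality for $\kappa=-1$ needs proof. If $a\leq3$, convexity of $\psi$ gives $L\leq b/a$, and we use the concavity of $\tanh$. Next,
$$(\psi'\sinh a-\psi)'=(\omega+\tanh(a/2))\,\psi'\sinh a>0\qquad(a>0).$$
So $\psi'\sinh a\geq(1+c)\psi$ on $[3,\infty)$ for some $c>0$. For small $\chi_0$ and $a\geq3$ it follows that
$$\ln\frac{\tn a}{\tn b}=\int_b^a\frac{dr}{\sinh r}\leq\frac{\chi\psi(a)}{\sinh b}\leq\chi\psi'(a)\leq-\ln L.\qedhere$$
\end{proof}

We measure the distance of the graph from its light cones by
$$
Z(x,t)=\inf_{y\neq x}\frac{d_1(x,y)-d_2(f_t(x),f_t(y))}{\psi(d_1(x,y))}.
$$

\begin{lemma}\label{Z}
The function $Z$ has a positive lower bound. Where the flow is smooth, $Z$ is continuous and $Z\leq1-\lambda_1$. If moreover $Z(x,t)<1$, the infimum is attained.
\end{lemma}
\begin{proof}
The quotient is at least $(1-\ell)d_1/\psi(d_1)$, which is bounded away from zero and tends to infinity with $d_1$. For $y=\exp_x(rv)$ with $v$ a unit vector, it extends continuously to $r=0$, with value $1-|df_t(v)|$. It remains to exclude that $Z=1-\lambda_1$ with $\lambda_1>0$. For $v=\pm v_1$ we have $d_2=\lambda_1r\pm cr^2+O(r^3)$ for some $c\in\R$. The quotient is then
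$$(1-\lambda_1)\big(1-\tfrac12\omega(0)r\big)\mp cr+O(r^2).$$
For one choice of sign this is less than $1-\lambda_1$ when $r>0$ is small.
\end{proof}

In the next proposition it is essential that the coefficient $19/20$ is less than one.

\begin{proposition}\label{key}
There are constants $\chi_0\in(0,1)$ and $C_0$, depending only on $m$, with the following property. Let $\chi$ be smooth near $(x,t)$, $t>0$. Suppose that $\chi\leq Z$ nearby at times up to $t$, and that $\chi(x,t)=Z(x,t)\leq\chi_0$. Then at $(x,t)$
$$
\Box\chi\geq1-\frac{19}{20}\frac{|\nabla\chi|^2}\chi-C_0\chi S .
$$
\end{proposition}
\begin{proof}
Constants in this proof depend only on $m$. Let $y$ realize the infimum. Here $a=d_1(\cdot,\cdot)$ and $b=d_2(f_t(\cdot),f_t(\cdot))$ are functions of two points, and $\chi$ depends on the first. The function
$$W=a-\chi\psi(a)-b$$
has a local minimum $0$ at $(x,y,t)$ among times up to $t$. Put $L=1-\chi\psi'(a)$. Lemma \ref{psi} applies at this point.

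\medskip\noindent{\em Step 1: frames.}
Join $y$ to $x$, and $f_t(y)$ to $f_t(x)$, by minimal geodesics with unit tangents $u$ and $w$. Identify the tangent spaces of $\oM$ at the two ends by parallel transport. Write each vector as
$$e=(\alpha(e)u+X,\ \beta(e)w+Y),\qquad X\perp u,\quad Y\perp w .$$
Norms and products of $\alpha$ and $\beta$ refer to their restrictions to $T_xM$. The first order conditions are
\begin{equation}\label{first}
\beta=L\alpha-\psi\,d\chi\quad\mbox{on }T_xM,\qquad\qquad\beta=L\alpha\quad\mbox{on }T_yM .
\end{equation}
So $\alpha$ and $\beta$ both vanish on a hyperplane $\Pi$ of $T_yM$. By the singular value decomposition there are orthonormal bases $e_1,\dots,e_m$ of $T_xM$ and $e_2',\dots,e_m'$ of $\Pi$ with $\bar g(e_i,e_j')=\sigma_j\delta_{ij}$ and $\sigma_j\geq0$. By (\ref{proj}), $\sigma_j\geq1$. Let $e_1'$ complete the orthonormal basis of $T_yM$, and put
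$$
A=|\alpha|^2-|\beta|^2-1,\qquad\Theta=\sum_{j\geq2}(\sigma_j-1)\geq0,\qquad\vartheta=(1-L^2)\alpha(e_1')^2 .
$$
Since $\Pi$ is a maximal positive definite subspace of $u^\perp\oplus w^\perp$, every vector $e$ satisfies $\bar g(e,e)\leq\alpha(e)^2-\beta(e)^2+\sum_{j\geq2}\bar g(e,e_j')^2$. We apply this to $e_1'$, and also sum it over the $e_i$, to get
\begin{equation}\label{angles}
\vartheta\geq1,\qquad\qquad-A\leq\sum_{j\geq2}(\sigma_j^2-1)\leq\Theta^2+2\Theta .
\end{equation}

\noindent{\em Step 2: second variation.}
On a pair of vectors $(e,e')$, the index form comparison gives
\begin{align*}
\Hess a&\leq\frac{|X-X'|^2}{\sn a}+(|X|^2+|X'|^2)\tn a,\\
\Hess b&\geq\frac{|Y-Y'|^2}{\sn b}+(|Y|^2+|Y'|^2)\tn b .
\end{align*}
If $a$ is not smooth at $(x,y)$, we replace it by the length of the curve obtained by varying the chosen geodesic with the Jacobi fields of the model space. This function is smooth, touches $a$ from above and satisfies the first inequality. Since $L>0$, $W$ keeps its minimum.

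We sum over the $m+1$ pairs $(e_1,0)$, $(0,e_1')$ and $(e_j,e_j')$, $j\geq2$. We have
\begin{gather*}
\sum_{i=1}^m\big(|Y_i|^2+|Y_i'|^2-|X_i|^2-|X_i'|^2\big)=A+\vartheta-1-2(m-1),\\
g_1(X_j,X_j')-g_2(Y_j,Y_j')=\sigma_j\qquad(j\geq2).
\end{gather*}
As $L/\sn a\leq1/\sn b$ and $L\tn a\leq\tn b$, it follows that
$$
\sum(\Hess b-L\Hess a)\geq(A+\vartheta-1)\ct b+\frac{2\Theta}{\sn b}-2(m-1)\tn b .
$$
At the minimum, $\partial_tW\leq0$, and the Hessian of $W$ on $\Sigma_1\times\Sigma_1$ is nonnegative on the projections of our pairs. We subtract the sum of these values from $\partial_tW$. Each $e_i$ and each $e_i'$ occurs exactly once, so the terms with $\partial_tf$ and $\Hess f$ cancel by (\ref{flow}). What remains is
$$
0\geq-\psi\,\Box\chi+2\psi'\,\alpha\cdot d\chi+\chi\psi''\big(|\alpha|^2+\alpha(e_1')^2\big)+\sum(\Hess b-L\Hess a).
$$
Note that $1-L^2=\chi\psi'(1+L)$, and put
$$
P=\sqrt{1-L^2}\,\alpha,\qquad Q=\frac{\psi\,d\chi}{\sqrt{1-L^2}},\qquad\nu=\frac{\chi\psi''}{1-L^2}=\frac{\omega(a)}{1+L}.
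$$
Then $\nu\geq-1/a\geq-\ct b$, so $\nu\vartheta+(\vartheta-1)\ct b\geq\nu$ by (\ref{angles}). We obtain
\begin{equation}\label{star}
\psi\,\Box\chi\geq\frac{2\psi'}\psi P\cdot Q+\nu(1+|P|^2)+A\ct b+\frac{2\Theta}{\sn b}-2(m-1)\tn b .
\end{equation}
By (\ref{first}), $\alpha-L\beta=\sqrt{1-L^2}(P+LQ)$. So $|P+LQ|\geq1$ by Lemma \ref{alg}, and
\begin{equation}\label{A}
A=|P|^2+2L\,P\cdot Q-(1-L^2)|Q|^2-1=|P+LQ|^2-|Q|^2-1\geq-|Q|^2 .
\end{equation}

\noindent{\em Step 3: small distances.}
We claim that, if $a_0$ and $\chi_0$ are small and $a\leq a_0$, then
\begin{equation}\label{small}
\Box\chi\geq-\frac9{10}\frac{|\nabla\chi|^2}\chi-C .
\end{equation}
At $(x,t)$ we have $\lambda_1\leq1-Z=1-\chi$. Lemma \ref{alg} and Taylor's formula give, uniformly in $\chi$,
$$
|P|^2\leq\frac{1-L^2}{1-(1-\chi)^2}=\frac{\psi'(2-\chi\psi')}{2-\chi}=1+2L\nu a+O(a^2).
$$
Since $\psi'/(L\psi)-\nu=1/(La)+O(1)$ is positive, this implies
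$$
\frac{\psi'}{L\psi}(1-|P|^2)+\nu(1+|P|^2)=2\nu-\Big(\frac{\psi'}{L\psi}-\nu\Big)(|P|^2-1)\geq-Ca .
$$
By (\ref{A}), $2L\,P\cdot Q\geq A+1-|P|^2$. Thus (\ref{star}) and the definition of $Q$ yield
$$
a\psi\,\Box\chi\geq c_1A+c_2\Theta-Ca^2,\qquad\quad a\psi\frac{|\nabla\chi|^2}\chi=c_3|Q|^2,
$$
where
$$c_1=\frac{a\psi'}{L\psi}+a\ct b,\qquad c_2=\frac{2a}{\sn b},\qquad c_3=\frac{a\psi'(1+L)}\psi .$$
All three coefficients tend to $2$ as $(a,\chi)\to(0,0)$.

If $A\geq0$, (\ref{small}) follows at once. If $A<0$, we check that $A+\Theta\geq-\frac56|Q|^2$. When $|Q|\leq4$ we have $-A\leq|Q|^2\leq16$, and (\ref{angles}) gives $\Theta\geq-A/6$, which suffices. When $|Q|\geq4$ we may assume $|P|\leq5/4$ and $1-L^2\leq1/8$, and (\ref{A}) gives
$$-A\leq1+2|P||Q|+(1-L^2)|Q|^2\leq\tfrac{13}{16}|Q|^2 .$$
Consequently
$$c_1A+c_2\Theta\geq-\big(\tfrac56c_2+|c_1-c_2|\big)|Q|^2\geq-\tfrac9{10}c_3|Q|^2$$
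for small $a_0$ and $\chi_0$. This proves (\ref{small}), and we now fix $a_0$.

\medskip\noindent{\em Step 4: conclusion.}
Let $G=\chi(1+S)+\sqrt{1+S}\,|\nabla\chi|$. Since $\alpha-\beta=\chi\psi'\alpha+\psi\,d\chi$, Lemma \ref{alg} gives, for every $a$,
\begin{equation}\label{G}
1\leq|\alpha-\beta|\,|\alpha+\beta|\leq CG .
\end{equation}
Hence $|A|\leq CG$. Also $|P|^2$ and $|P\cdot Q|$ are at most $CG$. If $a\geq a_0$, (\ref{star}) therefore gives $\Box\chi\geq-CG$. Together with (\ref{small}) and (\ref{G}), we have in all cases
$$
\Box\chi\geq2-\frac9{10}\frac{|\nabla\chi|^2}\chi-CG\geq2-\frac{19}{20}\frac{|\nabla\chi|^2}\chi-C_0\chi(1+S).
$$
Finally we decrease $\chi_0$ so that $C_0\chi_0\leq1$.
\end{proof}

\begin{proposition}\label{grad}
For $0<\delta<R$ there is $c=c(m,R,\delta)>0$ with the following property. Let $f_t$ be a uniform flow on $[0,\tau]$, $\tau\leq1$, such that
$$f_t(\bar B_R(x_0))\subset\bar B_{R-\delta}(q_0)\qquad\mbox{for all }t .$$
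Then $1-\lambda_1(x_0,t)\geq ct$. If the flow is smooth up to $t=0$ and $Z(\cdot,0)\geq z$ on $\bar B_R(x_0)$, where $0\leq z\leq1$, then $1-\lambda_1(x_0,t)\geq c(t+z)$.
\end{proposition}
\begin{proof}
Set $z=0$ in the first case. Let $a,b$ be as in section 3. Choose $\epsilon>0$ with $(1+2\epsilon)\md(R-\delta)+\epsilon<\md R$, and on $\bar B_R(x_0)$ let
$$\eta=(1+2\epsilon)\md b-\md a+\epsilon .$$
Then $\eta\leq\md R$ everywhere, $\eta<0$ where $a=R$, and $\eta\geq\epsilon$ at $x_0$. Where $\eta>0$ we have $(1+2\epsilon)\cs b-\cs a=2\epsilon+|\kappa|(\eta-\epsilon)\geq\epsilon$. There (\ref{comp}) gives
$$\Box\eta\leq-\epsilon S+m\cs R .$$
Take $p\geq20$ with $p\epsilon\geq C_0\md R$, and let $\chi=c'(t+z)\eta_+^p$. Since $p(p-1)\geq\frac{19}{20}p^2$, where $\eta>0$ we get
$$
\Box\chi+\frac{19}{20}\frac{|\nabla\chi|^2}\chi+C_0\chi S\leq c'\eta^p+2c'p\,\eta^{p-1}m\cs R .
$$
Choose $c'=c'(m,R,\delta)>0$ so small that the right side is at most $1/2$ and $\chi\leq\chi_0$. Then $\chi<Z$ for $t$ near $0$, by Lemma \ref{Z} and the assumption on $z$. A first point of contact would have $\eta>0$, and would contradict Proposition \ref{key}. Hence $1-\lambda_1\geq Z\geq c'\epsilon^p(t+z)$ at $x_0$.
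\end{proof}

\section{Null lines}

We now show that the hypothesis of Proposition \ref{grad} can fail only in the presence of a null line. The argument is close to the proof of the Kirszbraun theorem by Lang and Schroeder \cite{las}.

\begin{lemma}\label{ball}
Let $f$ be $1$-Lipschitz without null lines. For each $x_0\in\Sigma_1$ there are $R>\delta>0$ and $q_0\in\Sigma_2$ with $f(\bar B_R(x_0))\subset\bar B_{R-\delta}(q_0)$.
\end{lemma}
\begin{proof}
Suppose not, and let $q=f(x_0)$. Let $E_R$ be the compact set of pairs of unit vectors $(u,w)$ such that $f(\exp_{x_0}su)=\exp_qsw$ for $0\leq s\leq R$. The compact set $f(\bar B_R(x_0))$ lies in $\bar B_R(q)$, and meets its boundary exactly at the points $\exp_qRw$ with $(u,w)\in E_R$. If these vectors $w$ lay in an open half-space, we could move $q$ slightly and decrease the radius, by the first variation formula. So their convex hull contains $0$.

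Letting $R\to\infty$ and using Carath\'eodory's theorem, we find finitely many $(u_i,w_i)\in\bigcap_RE_R$ and $\theta_i>0$ with $\sum\theta_iw_i=0$. The Lipschitz condition near $x_0$ gives $\langle u_i,u_j\rangle\leq\langle w_i,w_j\rangle$. Summing with the weights $\theta_i\theta_j$, we conclude that
$$\sum\theta_iu_i=0,\qquad\langle u_i,u_j\rangle=\langle w_i,w_j\rangle\quad\mbox{for all }i,j .$$
The rays $\gamma_i(s)=\exp_{x_0}su_i$ are minimizing, since their images are. So Toponogov's hinge theorem \cite{ce} applies to them.

Let $\kappa=0$. Take $v=-ru_1$ with $r>0$, and write $f(\exp_{x_0}v)=\exp_qv'$, so that $|v'|\leq r$. Comparison in both manifolds gives $|v'-sw_i|\leq|v-su_i|$. Letting $s\to\infty$, we get $\langle v,u_i\rangle\leq\langle v',w_i\rangle$. The weighted sums of both sides vanish, so all these are equalities. Thus $\langle v',w_1\rangle=-r$ and $v'=-rw_1$. Hence $\gamma_1$ extends to a null line.

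Let $\kappa=-1$. We may assume $u_1\neq u_2$. In the hyperbolic plane take a hinge with the angle of $u_1,u_2$ and two sides of length $s$. Let $2l_s$ be the length of the third side, and $r_s$ the distance from its midpoint to the vertex. As $s\to\infty$, $l_s\to\infty$ and $r_s$ stays bounded. Let $y_s=\exp_{x_0}r_sv$, where $v$ is a unit vector bisecting $u_1,u_2$. By comparison,
$$d_1(y_s,\gamma_i(s))\leq l_s\quad(i=1,2),\qquad d_2\big(f(\gamma_1(s)),f(\gamma_2(s))\big)\geq2l_s .$$
So $y_s$ is the midpoint of a minimal geodesic of length $2l_s$ which $f$ maps isometrically. These geodesics subconverge to a null line. In both cases we have a contradiction.
\end{proof}

\begin{lemma}\label{defect}
Let $f$ and $T$ be as in Theorem \ref{main}, and let $f_t$ be $1$-Lipschitz maps satisfying (\ref{drift}), with $f_0=f$. Then $f_t$ has no null line for $t<T$.
\end{lemma}
\begin{proof}
Geodesics of $\Sigma_2$ are minimizing, so the null lines of a map are exactly the lines of defect zero. For a line $\gamma$, (\ref{drift}) gives
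\begin{multline*}
d_2\big(f_t(\gamma(-2R)),f_t(\gamma(2R))\big)\\ \leq d_2\big(f(\gamma(-R)),f(\gamma(R))\big)+2\sqrt{R^2+1+3mt}+2\mu t .
\end{multline*}
Letting $R\to\infty$, we get $\D(f_t,\gamma)\geq\D(f,\gamma)-2\mu t$. This is positive for $t<T$.
\end{proof}

\noindent{\em Remark.} Suppose that $f$ has no null line and is lifted from a closed manifold. By compactness there are $R,\delta>0$ such that the ends of every geodesic of length $R$ have images at distance at most $R-\delta$. Hence $\D(f)=\infty$, as stated in the introduction.

\section{Long-time existence and convergence}

In this section $\kappa\in\{0,-1\}$, and the manifolds need not be simply connected. The results of sections 3--5 are applied to lifts. We first reduce to closed manifolds by a conformal change, in the spirit of Hochard's construction for the Ricci flow \cite{ho}.

\begin{lemma}\label{close}
Let $U\subset\Sigma_1$ be open and relatively compact, and let $\delta>0$. There are a closed manifold $N$ of curvature at least $\kappa-\delta$ containing an isometric open copy of $U$, and a $1$-Lipschitz map $N\to\Sigma_1$ which is the identity on $U$.
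\end{lemma}
\begin{proof}
We may assume that $\Sigma_1$ is noncompact. Smoothing $\sqrt{1+d_1(x_0,\cdot)^2}$ as in \cite{gw}, we get a smooth proper function $r>0$ with $|dr|_{g_1}\leq C$ and $\Hess r\leq Cg_1$. Take $R\geq 1$ with $U\subset\{r<R\}$. Let $N$ be the double of a compact smooth domain whose interior contains $V=\{r\leq3R\}$. Let $\hat g$ be a metric on $N$ equal to $g_1$ on the first copy of $V$.

Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put $h=\epsilon+(1-\epsilon)\zeta(r/R)$ on $V$ and $h=\epsilon$ elsewhere. For $\hat g$-orthonormal vectors $X,Y$, the sectional curvature of $h^{-2}\hat g$ is
$$
h^2\hat K+h\big(\Hess h(X,X)+\Hess h(Y,Y)\big)-|dh|_{\hat g}^2 .
$$
On $V$ this is at least $\kappa-C/R$, with $C$ independent of $R$ and $\epsilon$. Elsewhere it equals $\epsilon^2\hat K$. We choose $R$ large and then $\epsilon$ small. The curvature bound then holds, and the folding map $N\to\Sigma_1$ is $1$-Lipschitz.
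\end{proof}

\begin{proposition}\label{unif}
If $f$ has Lipschitz constant less than one, it has a flow on $[0,\infty)$ whose lift is uniform on every $[0,\tau]$. If $f$ is smooth, the flow is smooth up to $t=0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{close} to an exhaustion $U_j$ with $\delta=1/j$, and multiply the metric of $N_j$ by $1+1/j$. The curvature is now at least $-1$ if $\kappa=-1$, and at least $-1/j$ if $\kappa=0$. We mollify the composition $N_j\to\Sigma_1\to\Sigma_2$ in an isometric embedding of $\Sigma_2$ and project back. This gives smooth $\ell$-Lipschitz maps $f^j:N_j\to\Sigma_2$, with $\ell<1$ fixed, which converge to $f$ locally uniformly, and smoothly if $f$ is smooth. Let $f^j_t$ be their flows. We fix $\tau$ and estimate these flows for $t\leq\tau$, as long as they exist.

Let $\kappa=-1$. By (\ref{time}), the lift of $f_t^j$ maps $\bar B_R(x_0)$ into the ball of radius $\ell R+C(\tau)$ about $\tilde f^j(x_0)$. Choose $R$ with $\ell R+C(\tau)\leq R-1$. Initially $Z\geq(1-\ell)\inf_{r>0}(r/\psi(r))>0$. We apply Proposition \ref{grad} on $[0,t]$ if $t\leq1$, and on $[t-1,t]$ otherwise. It bounds $S$ independently of $x_0$ and $j$.

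Let $\kappa=0$. By (\ref{evS}), $\Box S\leq\frac2jS(1+S)(m+S)$. So $S\leq m/(1-\ell^2)$ for $t\leq\tau$ if $j$ is large. On the universal covers we then have $\Box\cosh a\geq-C\cosh a$ and $\Box\cosh b\leq0$. As in Proposition \ref{cone}, it follows that $\cosh d_2(\tilde f^j_t(x),\tilde f^j_s(x))\leq e^{C|t-s|}$.

In both cases, for large $j$ the flows exist on $[0,\tau]$, are equicontinuous, and have $S$ uniformly bounded. By Lemma \ref{reg}, a diagonal subsequence converges to the required flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\kappa\leq0$]
(1) The metrics $g_1^j=(1+1/j)^2g_1$ satisfy the same lower curvature bounds as $g_1$, and for each of them $f$ has Lipschitz constant less than one. Let $f^j_t$ be the flows given by Proposition \ref{unif}. We work with their lifts, which are all equivariant for the same homomorphism. By (\ref{time}), a subsequence converges locally uniformly to an equivariant family of $1$-Lipschitz maps $f_t$, $t\geq0$, satisfying (\ref{time}) and (\ref{drift}).

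Fix $x_0$ and $t_0\in[0,T)$. By Lemmas \ref{defect} and \ref{ball}, there are $R,\delta,q_0$ with $f_{t_0}(\bar B_R(x_0))\subset\bar B_{R-2\delta}(q_0)$. By equicontinuity there is $\epsilon\in(0,\frac12)$ such that $f^j_t$ maps the closed $g_1^j$-ball of radius $R$ about $x$ into $\bar B_{R-\delta}(q_0)$, whenever $d_1(x,x_0)\leq\epsilon$, $|t-t_0|\leq\epsilon$ and $j$ is large. For these $x,t,j$, Proposition \ref{grad} gives
$$1-\lambda_1^j(x,t)\geq c\,\big(t-\max\{t_0-\epsilon,0\}\big),$$
with $c$ independent of $j$. By Lemma \ref{reg}, the convergence is smooth for $0<t<T$, and $f_t$ is a spacelike solution of (\ref{flow}). The case $t_0=0$ gives the stated rate.

If $f$ is smooth and spacelike, then $d_1(x,y)-d_2(f(x),f(y))\geq c\min\{d_1(x,y),1\}$ for $x$ in a compact set and all $y$. So the functions $Z^j(\cdot,0)$ have a uniform positive lower bound on compact sets. The second part of Proposition \ref{grad} and Lemma \ref{reg} give smoothness up to $t=0$.

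\medskip
(2) By (\ref{evS}), $\Box S\leq-2\|B\|^2$, so $\max S$ is nonincreasing for $t>0$. Suppose that $f_{t_j}(\Sigma_1)$ meets a fixed compact set for some $t_j\to\infty$. By (\ref{time}) and Lemma \ref{reg}, the flows $f_{t_j+t}$, $|t|\leq1$, subconverge smoothly. On the limit flow $\max S$ is constant. By the strong maximum principle $S$ is constant, and so $B=0$. Thus $f_{t_j}$ subconverges to a totally geodesic map $f_\infty$ with spacelike graph, homotopic to $f$.

Conversely, let $h$ be any totally geodesic map homotopic to $f$, and lift it by means of a homotopy. The function $d_2(\tilde h(x),q)^2$ is convex on $\tilde\Sigma_1\times\tilde\Sigma_2$. By (\ref{amb}), $\max d_2(\tilde h,\tilde f_t)$ is nonincreasing, as in Hartman's argument for harmonic maps \cite{ha}. So the flow stays in a compact set, and a limit $f_\infty$ as above exists. Now take $h=f_\infty$, lifted by the short homotopy to $f_{t_j}$. We get $\max d_2(f_\infty,f_t)\leq\max d_2(f_\infty,f_{t_j})$ for $t\geq t_j$. Hence $f_t\to f_\infty$ uniformly, and smoothly by Lemma \ref{reg}.

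If $Ricci_1>0$ at a point, then $\pi_1(\Sigma_1)$ is finite \cite{cg}. As $\Sigma_2$ is aspherical with torsion-free fundamental group, $f$ is homotopic to a constant. So the flow converges. The limit lifts to a totally geodesic map into $\tilde\Sigma_2$ with bounded image, and is therefore constant.

\medskip
(3) Consider the lifted flows $f^j_t$ from (1), and let $b$ be the distance to the centre of the ball. We have $\Box b^2\leq-2S$ and $\Box S\leq0$, so $\Box(2tS+b^2)\leq0$. On a finite time interval $S$ and $b$ are bounded, and $e^{Ct}\cosh a$ is a proper supersolution for large $C$. The maximum principle gives $2tS+b^2\leq R^2$, and we let $j\to\infty$.
\end{proof}

\section{The case $\kappa>0$ and the optimality of $T$}

Assume first that $K_1\geq1\geq K_2$, so that $\Sigma_1$ is closed. Enlarging $g_1$ may now destroy the inequality $K_1\geq K_2$. We approximate $f$ instead by the harmonic map heat flow, following the method used by Lee and Wan \cite{lw} for smooth maps.

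\begin{lemma}\label{approx}
A $1$-Lipschitz map $f$ is either a totally geodesic isometric immersion or a uniform limit of smooth maps with $\lambda_1<1$.
\end{lemma}
\begin{proof}
Along a harmonic map heat flow $h_t$ let $\Lambda=\lambda_1^2$. Extend a top eigenvector $v_1$ at a point by radial parallel transport, constant in time. Then $h_t^*g_2(v_1,v_1)$ touches $\Lambda$ from below. At that point Bochner's formula gives
\begin{equation}\label{hm}
(\partial_t-\Delta_{g_1})\,h_t^*g_2(v_1,v_1)\leq-2|\Hess h_t(v_1,\cdot)|^2-2\Lambda\sum_{j\geq2}(1-\lambda_j^2).
\end{equation}
The right side is at most $2(m-1)\Lambda(\Lambda-1)$.

Start the heat flow from smooth approximations of $f$ with $\Lambda\leq1+o(1)$. By (\ref{hm}), a bound of this form persists for $t\leq1$ while the flows exist. In an isometric embedding of $\Sigma_2$, $\partial_th-\Delta_{g_1}h$ is bounded as long as the image stays near $f(\Sigma_1)$, and so $|h_t-h_0|\leq C\sqrt t$. The flows therefore exist on a common interval. They subconverge to a heat flow $h_t$ which is smooth for $t>0$, has $\Lambda\leq1$, and tends to $f$ as $t\to0$.

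For this flow $\Lambda$ is a subsolution of the heat equation in the barrier sense. By the strong maximum principle, either $\Lambda<1$ for all $t>0$, and we are done, or $\Lambda\equiv1$ for small $t>0$. In the second case the left side of (\ref{hm}) is nonnegative. So all $\lambda_j=1$, every unit vector can serve as $v_1$, and $\Hess h_t=0$. Then $h_t$ is stationary and equals $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\kappa=1$]
We use only that $f$ is not a totally geodesic isometric immersion. Consider first the flow of a smooth spacelike graph. By (\ref{evS}),
$$\Box S\leq-2\|B\|^2-2(m-1)\big(S+S^2/m\big).$$
So $\max S$ is nonincreasing and $S\leq1/t$. Since $\bar g(e_i,H)=0$,
\begin{align*}
\sum_i\bar R(e_i,H,e_i,H)&\geq\sum_i\big(|\pi_1e_i\wedge\pi_1H|_{g_1}^2-|\pi_2e_i\wedge\pi_2H|_{g_2}^2\big)\\
&=m|\pi_1H|_{g_1}^2-S\|H\|^2 .
\end{align*}
By (\ref{evH}), $\Box\|H\|^2\leq-\frac2m\|H\|^4+\frac2t\|H\|^2$. The maximum principle for $t\|H\|^2$ gives
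$$|\partial_tf|^2\leq\|H\|^2\leq\frac{3m}{2t}.$$
The image thus stays in a compact set on finite time intervals, and the flow exists for all time. The bounds on $S$ and $\partial_tf$ do not depend on the initial map. So Lemmas \ref{approx} and \ref{reg} give (1).

For $t\geq2m$, the two evolution inequalities and $\|B\|^2\geq\|H\|^2/m$ imply
$$\Box(S+\|H\|^2)\leq-\tfrac1m(S+\|H\|^2).$$
Hence $df_t$ and $\partial_tf_t$ decay exponentially, and $f_t$ converges to a constant map, smoothly by Lemma \ref{reg}. This proves (2). Part (3) concerns only $\kappa\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By scaling let $k=1$. Let $N$ be a closed hyperbolic $(m-1)$-manifold, or a circle if $m=2$. Take
$$\Sigma_1=\R\times N,\qquad g_1=dr^2+\cosh^2r\,g_N,\qquad\Sigma_2=\mathbb H^n,$$
where $\mathbb H^1=\R$. For a unit speed geodesic $\sigma$ in $\Sigma_2$, put
$$f=\sigma\Big(r-\frac D2\tanh\frac rD\Big).$$
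Its graph is smooth and spacelike. The lines in the $r$-direction have defect $D$. Along any line of finite defect, $r$ tends to opposite infinities at the two ends, so its defect is at least $D$. Thus $\D(f)=D$.

Suppose that a flow of $f$ exists beyond $T=D/(2(m-1))$. Let $h_\pm$ be the Busemann functions of the two ends of $\sigma$, normalized so that they are concave and $h_\pm(\sigma(s))=\pm s$. They are $1$-Lipschitz, and $h_++h_-\leq0$. The function $v=h_+\circ f_t$ satisfies $\Box v\geq0$ by (\ref{amb}), and $v-r$ is bounded for $t\leq T$.

Fix $R>0$ and $\tau\in(0,T)$. Let $\ell<1$ exceed $\lambda_1$ on the compact set $\{r=R\}\times[\tau,T]$. On $\{r\geq R\}$ we have $\Hess r\geq0$ and $g^{-1}\geq g_1^{-1}$, so
$$\Box(v-\ell r)\geq\ell\,\Delta_{g_1}r\geq\ell(m-1)\tanh R .$$
For $t\in[\tau,T]$, the function $v-\ell r$ tends to infinity with $r$, and its $r$-derivative is negative where $r=R$. Its minimum over $\{r\geq R\}$ is therefore interior, and increases at rate at least $\ell(m-1)\tanh R$. At time $\tau$ this minimum is at least $-D/2-\sup d_2(f_\tau,f)$. Letting $\ell\to1$ and then $\tau\to0$, we obtain
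$$v(\cdot,T)-r\geq-\frac D2+(m-1)T\tanh R\qquad\mbox{on }\{r\geq R\}.$$
Since $v-r$ decreases in $r$, this holds on all of $\Sigma_1$. Letting $R\to\infty$ gives $h_+\circ f_T\geq r$. The same argument at the other end gives $h_-\circ f_T\geq-r$. As $h_++h_-\leq0$, we conclude that $h_+\circ f_T=r$. So the graph of $f_T$ is nowhere spacelike, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\kappa=1$ this was proved above. For $\kappa\leq0$, a null line would lift to a line in $\tilde\Sigma_1$. By the splitting theorem \cite{cg}, $Ricci_1$ would then be positive definite at no point. So Theorem \ref{main} applies to every $1$-Lipschitz map.
\end{proof}

\end{document}
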